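\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\s}{\mathscr{S}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\fact}[1]{Section~\ref{sec:facts}(\ref{#1})}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
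\newtheorem*{terminology}{Note on Terminology}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{A Short Proof of the Universe Theorem for Elementary Higher Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rasekh's theorem comparing universes, complete Segal universes, locality and descent, which underlies his definition of an elementary $\infty$-topos. We use only the Yoneda lemma, the Segal condition and general facts about colimits and presentability. In particular, we replace the theorem of Rezk and Lurie on object classifiers by a direct construction on a fixed set of generators. The original wording of the theorem needs three corrections, each of which we justify by a counterexample. We prove all parts of the corrected statement, and do so without the original assumption on coproducts.
\end{abstract}

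\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Classifying Objects in Topos Theory}
In an elementary topos all monomorphisms are pulled back from a single one. In a Grothendieck $\infty$-topos the same is true of all morphisms below a given size. Rezk and Lurie showed that, among presentable $\infty$-categories with universal colimits, the existence of these {\it object classifiers} is equivalent to {\it descent}, the principle that objects over a colimit are glued from objects over its pieces \cite[Section 6.1]{lurie}.

Rasekh \cite{rasekh} drops presentability and takes classifying objects as an axiom. This can be done in two ways. A {\it universe} classifies a space of objects over $X$, whereas a {\it complete Segal universe} classifies an $\infty$-category of objects over $X$. His definition of an elementary $\infty$-topos rests on a theorem comparing these two notions with each other and with descent.

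\subsection{Universes vs. Descent}
Our goal is a simple proof of that theorem, which is the main result of the section {\it Descent, Cartesian Closures and Universes} of \cite{rasekh}. We prove it in the following form (Theorem~\ref{the:main}).

\begin{introtheorem}
Let $\E$ be a finitely complete $\infty$-category and $\cP$ a closure property. Then $\E$ has sufficient $\cP$-closed complete Segal universes if and only if it is locally Cartesian closed and has sufficient $\cP$-closed universes. In that case a complete Segal universe is Cartesian closed if and only if it is locally small, colimits are universal, and $\E$ satisfies descent. When colimits are universal, descent is equivalent to locality. If $\E$ is presentable and the relatively $\kappa$-compact morphisms satisfy $\cP$ for arbitrarily large regular $\kappa$, then all these conditions on $\E$ are equivalent: universal colimits and descent yield sufficient $\cP$-closed universes and local Cartesian closure.
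\end{introtheorem}

Everything takes place inside the presheaf $\sO(X)=(\E_{/X})^\simeq$, in which a universe is just a representable subpresheaf. One pullback square relates complete Segal universes to exponentials. Descent holds because representable presheaves take colimits to limits. For the converse, we write down the universe on a set of generators.

\subsection{Relation to Earlier Proofs}
The proof in \cite{rasekh} imports its main steps. Complete Segal universes come from \cite[Theorem 4.4]{univalence}, which depends on the theory of representable Cartesian fibrations. The statements on locality and on presentable $\infty$-categories come from \cite[Section 6.1]{lurie}. The implication from universes to descent is not argued separately.

The most economical treatment of the first equivalence that we know is due to Stenzel \cite{comprehension}. Following B\'enabou \cite{benabou}, he develops comprehension schemes and shows that an indexed $\infty$-category is internal exactly when it is globally and locally small. The idea of Proposition~\ref{prop:segal} is theirs. We only observe that, in the case at hand, it takes a few lines and no comprehension schemes. Lemma~\ref{lemma:local} is the standard argument of Rezk \cite{rezktopos} and Lurie \cite[Section 6.1.3]{lurie}, included for completeness.

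The main simplification is in the presentable case. Lurie's proof \cite[Section 6.1.6]{lurie} arranges that $\kappa$-compact objects are stable under pullback. It then shows by separate arguments that relatively $\kappa$-compact morphisms can be glued along coproducts and along pushouts, and finally applies a representability theorem. We instead fix the generators once, independently of $\kappa$. Relative compactness can be tested on them, and this makes gluing automatic (Lemma~\ref{lemma:test} and Proposition~\ref{prop:compact}). We need neither stability of $\kappa$-compact objects under pullback nor the relation $\kappa\gg\lambda$ that often accompanies such results \cite{compactness}. Two ingredients have precedents: relative compactness is tested on generators in the $1$-categorical work of Shulman \cite[Section 4]{shulman}, and Hofmann and Streicher \cite{hofmannstreicher} define presheaf universes by their values on representables.

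\subsection{Corrections to the Statement}\label{subsec:corrections}
Read literally, the theorem in \cite{rasekh} is false. We correct it in three places, and show in Section~\ref{sec:examples} that none of the corrections can be omitted.
\begin{enumerate}
\item {\bf Sufficiency:} The definition in \cite{rasekh} asks that each single morphism be classified. The proofs there use that finitely many morphisms are classified by a common universe, and deduce this by treating $f$ as a pullback of $f\amalg f'$, which can fail. We take the property that is used as the definition, as is customary in type theory \cite[Section 6.2]{rijke}, \cite{apolpetrowitsch}. The two definitions agree in every case where the original implication from universes to descent is true (Proposition~\ref{prop:sharp}).
\item {\bf Cartesian Closure:} In the body of \cite{rasekh} the complete Segal universes are required to be Cartesian closed, but the universes are not. The introduction of \cite{rasekh} requires it of neither. Since $\cP$ is arbitrary, our theorem allows it to be required of neither or of both. The mixed version is false.
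\item {\bf Size of Colimits:} In \cite{rasekh} locality concerns finite colimits, whereas descent carries no restriction. We use finite colimits for both, and obtain all small colimits when $\E$ is cocomplete. In general descent fails for infinite colimits that happen to exist.
\end{enumerate}

\subsection{Background}
We assume basic $\infty$-category theory and list what we use in Section~\ref{sec:facts}. The proof of the theorem is Section~\ref{sec:proof}. It uses no result of \cite{rasekh}, \cite{univalence}, \cite{comprehension} or \cite[Chapter 6]{lurie}.

\section{From \texorpdfstring{$\infty$}{oo}-Categories to Presheaves}\label{sec:facts}
Throughout, $\E$ is a finitely complete $\infty$-category and $\s$ is the $\infty$-category of small spaces. Presheaves on $\E$ may take values in large spaces.

\begin{enumerate}
\item\label{item:yoneda} The Yoneda embedding is fully faithful and preserves limits \cite[Propositions 5.1.3.1, 5.1.3.2]{lurie}, and we identify objects of $\E$ with representable presheaves. Thus finite limits of representables are representable, and a levelwise representable simplicial presheaf is a simplicial object of $\E$. Presheaves over an object $X$ correspond to presheaves on $\E_{/X}$, compatibly with representability \cite[Corollary 5.1.6.12]{lurie}.

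\item\label{item:mono} A monomorphism of spaces is an inclusion of path components. Given a diagram of monomorphisms $F_k\to F'_k$, the map $\lim F_k\to\lim F'_k$ is a monomorphism. Its image consists of the points whose projection to each $F'_k$ lies in $F_k$.

\item\label{item:nerve} The functor sending an $\infty$-category $\C$ to the simplicial space $\C_n=\Map([n],\C)$ is fully faithful, with image the complete Segal spaces \cite{rezkcss,joyaltierney}. In particular $\C_n\simeq\C_1\times_{\C_0}\dots\times_{\C_0}\C_1$. The fiber of $\C_1\to\C_0\times\C_0$ over $(A,B)$ is $\Map_\C(A,B)$.

\item\label{item:slices} Pullback makes $X\mapsto\E_{/X}$ a contravariant functor. For a diagram $X_\bullet\colon K\to\E$, the limit $\lim_k\E_{/X_k}$ is the full subcategory of $\Fun(K,\E)_{/X_\bullet}$ on the {\it Cartesian} transformations, those whose naturality squares are pullbacks \cite[Corollary 3.3.3.2]{lurie}.

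\item\label{item:lccc} For $A,B$ in $\E_{/X}$, the {\it exponential} $[A,B]_X$ is an object representing $T\mapsto\Map_{/X}(T\times_XA,B)$. We call $\E$ {\it locally Cartesian closed} if every pullback functor $f^*$ has a right adjoint $f_*$. This is equivalent to the existence of all exponentials. Indeed, for $f\colon A\to X$ we have $[A,B]_X\simeq f_*f^*B$. Conversely, for $Z$ in $\E_{/A}$, the fiber of $[A,Z]_X\to[A,A]_X$ over the identity represents $T\mapsto\Map_{/A}(f^*T,Z)$.

\item\label{item:colimits} A functor out of a cocomplete $\infty$-category preserves small colimits if it preserves pushouts and small coproducts. A functor out of a finitely cocomplete $\infty$-category preserves finite colimits if it preserves pushouts and the initial object \cite[Section 4.4.2]{lurie}.

\item\label{item:presentable} Let $\E$ be presentable. There is a regular cardinal $\lambda$ with the following property \cite[Theorem 5.5.1.1, Corollary 5.3.5.4]{lurie}. The full subcategory $\G$ of $\lambda$-compact objects is essentially small and closed under $\lambda$-small colimits, and $X\mapsto\Map(-,X)|_\G$ identifies $\E$ with the functors $\G^{op}\to\s$ that take $\lambda$-small colimits to limits. In particular, every $X$ is the colimit of the {\it canonical diagram} $\G_{/X}\to\E$. Moreover, the slices of $\E$ are presentable, and colimit preserving functors between them have right adjoints \cite[Proposition 5.5.3.10, Corollary 5.5.2.9]{lurie}.

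\item\label{item:compact} In the situation of (\ref{item:presentable}), let $\kappa\geq\lambda$ be regular. The $\kappa$-compact objects are closed under $\kappa$-small colimits and retracts \cite[Section 5.3.4]{lurie}. Each of them is a retract of a $\kappa$-small colimit of objects of $\G$: the colimit of its canonical diagram is the $\kappa$-filtered colimit of the colimits of the $\kappa$-small subdiagrams \cite[Section 4.2.3]{lurie}, and the identity factors through one of these. Hence the $\kappa$-compact objects form an essentially small $\infty$-category. Every small set of objects consists of $\kappa$-compact objects once $\kappa$ is large enough.
\end{enumerate}

\section{Review of Universes and Descent}\label{sec:review}
We now state the definitions in the language of presheaves. Let $\sO$ be the presheaf $X\mapsto(\E_{/X})^\simeq$. By a {\it class} we always mean a collection $S$ of morphisms of $\E$ that is stable under pullback. It determines full subcategories $S(X)\subseteq\E_{/X}$, and hence a simplicial presheaf
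$$S_n(X)=\Map([n],S(X)).$$
The assignment $S\mapsto S_0$ identifies classes with subpresheaves of $\sO$.

\begin{definition}
A {\it universe} for a class $S$ is an object $\U$ with an equivalence $\U\simeq S_0$. A {\it complete Segal universe} for $S$ is a simplicial object $\U_\bullet$ with an equivalence of simplicial presheaves $\U_\bullet\simeq S_\bullet$. In both cases we say that the morphisms in $S$ are {\it classified} by it.
\end{definition}

In \cite{rasekh} these are defined as fully faithful maps from a representable right fibration to the core of the target fibration, and from a representable Cartesian fibration to the target fibration. Such a map is an equivalence onto its essential image, which is a class. So straightening and \fact{item:nerve} give the definition above. The Segal and completeness conditions on $\U_\bullet$ are automatic, as they hold for $S_\bullet$.

\begin{definition}
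Let $\cP$ be any property of classes. A (complete Segal) universe is {\it $\cP$-closed} if its class satisfies $\cP$. We say that $\E$ has {\it sufficient} $\cP$-closed (complete Segal) universes if every finite set of morphisms is classified by one of them.
\end{definition}

The universal properties of \cite{rasekh} are conditions on the subcategories $S(X)$, and so are examples of such $\cP$. Two particular conditions appear in the theorem.

\begin{definition}
A class $S$ is {\it Cartesian closed} if $[A,B]_X$ exists and lies in $S(X)$ whenever $A$ and $B$ do. A complete Segal universe $\U_\bullet$ is {\it locally small} if it classifies $(d_1,d_0)\colon\U_1\to\U_0\times\U_0$.
\end{definition}

Next we turn to colimits. They are {\it universal} if every pullback functor preserves all colimits that exist.

\begin{definition}\label{def:descent}
Let $X_\bullet\colon K\to\E$ be a diagram with colimit $X$.
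\begin{itemize}
\item It satisfies {\it descent} if $\sO(X)\to\lim_k\sO(X_k)$ is an equivalence.
\item It satisfies {\it locality} if, for every Cartesian transformation $Y_\bullet\to X_\bullet$, the diagram $Y_\bullet$ has a colimit $Y$ and the maps $Y_k\to X_k\times_XY$ are equivalences.
\end{itemize}
We say that $\E$ {\it satisfies descent}, respectively that its {\it morphisms are local}, if the corresponding condition holds for every finite diagram that has a colimit.
\end{definition}

The existence of $Y$ is of course automatic when $\E$ has finite colimits.

\begin{definition}
A morphism $Y\to X$ is {\it relatively $\kappa$-compact} if $c\times_XY$ is $\kappa$-compact for every morphism $c\to X$ with $\kappa$-compact domain. These morphisms form a class.
\end{definition}

\begin{terminology}
This is the class of \cite[Definition 6.1.6.4]{lurie}, and it is how we understand the ``$\kappa$-compact morphisms'' of \cite{rasekh}.
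\end{terminology}

\section{From Universes to Descent and Back}\label{sec:proof}
In this section we prove the theorem. We first determine when a universe extends to a complete Segal universe.

\begin{proposition}\label{prop:segal}
Let $S$ be a class with a universe $\U$. Then $S$ has a complete Segal universe $\U_\bullet$ if and only if $[A,B]_X$ exists for all $X$ and all $A,B$ in $S(X)$. In that case the morphisms $[A,B]_X\to X$ are precisely the pullbacks of $\U_1\to\U_0\times\U_0$.
\end{proposition}

\begin{proof}
A pair $A,B$ in $S(X)$ is the same as a map $X\to\U\times\U$. Form the pullback of presheaves
\begin{center}
\begin{tikzcd}
H \arrow[r] \arrow[d] & S_1 \arrow[d, "{(d_1,d_0)}"] \\
X \arrow[r, "{(A,B)}"] & \U\times\U .
\end{tikzcd}
\end{center}
As $S(T)$ is full in $\E_{/T}$, \fact{item:nerve} shows that $H$, regarded as a presheaf on $\E_{/X}$, is
$$T\longmapsto\Map_{/T}(T\times_XA,\,T\times_XB)\simeq\Map_{/X}(T\times_XA,\,B).$$
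So $H$ is representable exactly when $[A,B]_X$ exists, and then $H\simeq[A,B]_X$.

If $S_1$ is representable, so is every $H$. This gives one implication and the last assertion. Conversely, suppose that the exponentials exist. Taking the bottom map to be the identity shows that $S_1$ is representable. Then so is each $S_n\simeq S_1\times_\U\dots\times_\U S_1$, and by \fact{item:yoneda} $S_\bullet$ is a simplicial object of $\E$.
\end{proof}

Next we compare descent and locality, one diagram at a time.

\begin{lemma}\label{lemma:local}
Let colimits in $\E$ be universal and let $X=\colim X_\bullet$. Then $\sO(X)\to\lim_k\sO(X_k)$ is a monomorphism, and $X_\bullet$ satisfies descent if and only if it satisfies locality.
\end{lemma}

\begin{proof}
The map in question is the core of the functor $R\colon\E_{/X}\to\lim_k\E_{/X_k}$ given by $RZ=X_\bullet\times_XZ$ (\fact{item:slices}). By universality $\colim RZ\simeq Z$. Together with the universal property of the pullback $RZ'$, this gives
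$$\Map_{/X_\bullet}(RZ,RZ')\simeq\Map_{/X}(\colim RZ,Z')\simeq\Map_{/X}(Z,Z').$$
So $R$ is fully faithful, and descent means that it is essentially surjective. Since $\colim RZ\simeq Z$, a Cartesian transformation $Y_\bullet\to X_\bullet$ is in the essential image exactly when $Y_\bullet$ has a colimit $Y$ and $Y_\bullet\to RY$ is an equivalence. This is the locality condition.
\end{proof}

\begin{remark}
If $\E$ has finite colimits and colimits are universal, it suffices to check either condition on pushouts, which is how locality is spelled out in \cite{rasekh}. Indeed, by universality every object over the initial object $0$ is initial. Hence $\sO(0)$ is contractible and \fact{item:colimits} applies.
\end{remark}

\begin{lemma}\label{lemma:small}
Let $\E$ be cocomplete with universal colimits. If $\E$ satisfies descent, then every small diagram satisfies descent.
\end{lemma}

\begin{proof}
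By \fact{item:colimits} and Lemma~\ref{lemma:local}, it suffices to check locality for coproducts. Let $Y\to X$ be the coproduct of morphisms $Y_i\to X_i$. For fixed $i$, it is the binary coproduct of $Y_i\to X_i$ and the coproduct of the remaining morphisms. Locality for binary coproducts gives $Y_i\simeq X_i\times_XY$.
\end{proof}

We now construct universes from descent. For the next two results, let $\E$ be presentable with universal colimits, and fix $\lambda$ and $\G$ as in \fact{item:presentable}. As $\G$ is essentially small, we can fix a regular $\mu\geq\lambda$ such that $g'\times_gg''$ is $\mu$-compact for all cospans $g'\to g\leftarrow g''$ in $\G$. Let $\kappa\geq\mu$ be any regular cardinal.

\begin{lemma}\label{lemma:test}
\leavevmode
\begin{enumerate}
\item[(a)] A morphism $Y\to X$ is relatively $\kappa$-compact if and only if $g\times_XY$ is $\kappa$-compact for all $g\to X$ with $g$ in $\G$.
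\item[(b)] For $g$ in $\G$, a morphism $Y\to g$ is relatively $\kappa$-compact if and only if $Y$ is $\kappa$-compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are necessary, because the objects of $\G$ are $\kappa$-compact. We show that they are sufficient.

(a) Let $c\to X$ have $\kappa$-compact domain. By \fact{item:compact}, $c$ is a retract of a $\kappa$-small colimit $\colim g_j$ of objects of $\G$, which we regard as lying over $X$ via the retraction. By universality $c\times_XY$ is a retract of $\colim(g_j\times_XY)$, and so is $\kappa$-compact.

(b) By (a) and the choice of $\mu$, every morphism $g'\to g$ in $\G$ is relatively $\kappa$-compact. So if $Y$ is $\kappa$-compact, then so is every $g'\times_gY$. Now apply (a) to $Y\to g$.
\end{proof}

\begin{proposition}\label{prop:compact}
If $\E$ satisfies descent, then the class $S$ of relatively $\kappa$-compact morphisms has a universe.
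\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:small}, $\sO$ takes small colimits to limits. By Lemma~\ref{lemma:test}(b), for $g$ in $\G$ the space $S_0(g)$ consists of the $\kappa$-compact objects over $g$, and so is essentially small.

Let $g=\colim g_k$ be a $\lambda$-small colimit in $\G$, and let $Y$ be an object over $g$. If all $g_k\times_gY$ are $\kappa$-compact, then so is their colimit $Y$. By \fact{item:mono}, the equivalence $\sO(g)\simeq\lim\sO(g_k)$ therefore restricts to an equivalence $S_0(g)\simeq\lim S_0(g_k)$. By \fact{item:presentable}, there is then an object $\U$ with $S_0|_\G\simeq\Map(-,\U)|_\G$.

Now let $X$ be any object. Its canonical diagram gives $\sO(X)\simeq\lim_{g\to X}\sO(g)$. By Lemma~\ref{lemma:test} and \fact{item:mono}, this restricts to the first of the equivalences
$$S_0(X)\simeq\lim_{g\to X}S_0(g)\simeq\lim_{g\to X}\Map(g,\U)\simeq\Map(X,\U).$$
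They are natural in $X$, the outer two being units of right Kan extension from $\G$.
\end{proof}

It remains to put these results together.

\begin{theorem}\label{the:main}
Let $\E$ be a finitely complete $\infty$-category and $\cP$ a property of classes. We compare four conditions:
\begin{enumerate}
\item $\E$ is locally Cartesian closed and has sufficient $\cP$-closed universes.
\item $\E$ has sufficient $\cP$-closed complete Segal universes.
\item $\E$ has universal colimits and its morphisms are local.
\item $\E$ has universal colimits and satisfies descent.
\end{enumerate}
They are related as follows.
\begin{itemize}
\item We have $(1)\Leftrightarrow(2)$. Under these conditions a complete Segal universe is Cartesian closed exactly when it is locally small.
\item We have $(3)\Leftrightarrow(4)$. If $\E$ is cocomplete, these conditions imply locality and descent for all small diagrams.
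\item We have $(1)\Rightarrow(4)$.
\item We have $(4)\Rightarrow(1)$ if $\E$ is presentable and the relatively $\kappa$-compact morphisms satisfy $\cP$ for arbitrarily large regular $\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$ Sufficiency and $\cP$ depend only on the classes involved. Under $(1)$ all exponentials exist, so by Proposition~\ref{prop:segal} every class with a universe has a complete Segal universe. Under $(2)$, each $\U_0$ is a universe for the same class as $\U_\bullet$. Moreover, any two objects $A,B$ over $X$ are classified by a common $\U_\bullet$, so $[A,B]_X$ exists by Proposition~\ref{prop:segal}. Hence $\E$ is locally Cartesian closed (\fact{item:lccc}).

By the last assertion of Proposition~\ref{prop:segal}, $\U_\bullet$ is Cartesian closed exactly when its class contains all pullbacks of $\U_1\to\U_0\times\U_0$. As a class is stable under pullback, this is local smallness.

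\medskip

$(3)\Leftrightarrow(4)$ The equivalence is Lemma~\ref{lemma:local}, and the extension to small diagrams is Lemma~\ref{lemma:small}.

\medskip

$(1)\Rightarrow(4)$ Pullback functors are left adjoints, so colimits are universal. Let $X$ be the colimit of a finite diagram $X_\bullet$. By Lemma~\ref{lemma:local}, we only need to show that every point of $\lim\sO(X_k)$ comes from $\sO(X)$. Such a point involves finitely many morphisms $Y_k\to X_k$, and these lie in a class $S$ with a universe $\U$. By \fact{item:mono}, the point lies in
$$\lim S_0(X_k)\simeq\lim\Map(X_k,\U)\simeq\Map(X,\U)\simeq S_0(X)\subseteq\sO(X).$$

\medskip

$(4)\Rightarrow(1)$ Pullback functors preserve colimits, so they have right adjoints (\fact{item:presentable}). Let finitely many morphisms $Y_i\to X_i$ be given. Up to equivalence, the objects $g\times_{X_i}Y_i$ with $g$ in $\G_{/X_i}$ form a small set. Choose a regular $\kappa\geq\mu$ such that they are all $\kappa$-compact and the relatively $\kappa$-compact morphisms satisfy $\cP$. This class contains every $Y_i\to X_i$ by Lemma~\ref{lemma:test}(a), and it has a universe by Proposition~\ref{prop:compact}.
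\end{proof}

\section{Examples and Non-Examples}\label{sec:examples}
We end by justifying the corrections of Subsection~\ref{subsec:corrections}. Nothing in this section is needed for Theorem~\ref{the:main}. In both examples $\cP$ is the empty condition.

\medskip

{\bf Lattices:} Let us say that (complete Segal) universes are {\it weakly sufficient} if each single morphism is classified by one. This is the definition printed in \cite{rasekh}. It agrees with ours whenever $\E$ has finite coproducts and $f$ is always a pullback of $f\amalg f'$, but not in general.

\begin{example}
Let $\E$ be a finite lattice, and let $S$ be the class of pullbacks of a morphism $y\leq x$. The category $S(t)$ has the single object $t\wedge y$ if $t\leq x$, and is empty otherwise. So the constant simplicial object $x$ is a complete Segal universe for $S$. Thus every finite lattice has weakly sufficient complete Segal universes.

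A non-distributive lattice is not Cartesian closed, so with weak sufficiency $(2)$ does not imply $(1)$. The lattice $\{0<1\}$ is locally Cartesian closed, but descent fails for $1\amalg1=1$ because $\sO(1)$ has two points. So with weak sufficiency $(1)$ does not imply $(4)$.
\end{example}

The next result shows that our definition excludes only counterexamples to the latter implication.

\begin{proposition}\label{prop:sharp}
Let $\E$ be locally Cartesian closed, with finite coproducts and weakly sufficient $\cP$-closed universes. The following are equivalent:
\begin{enumerate}
\item[(a)] $\E$ has sufficient $\cP$-closed universes.
\item[(b)] $\E$ satisfies descent.
\item[(c)] Some universe classifies both $0\to1$ and $1\to1$.
\item[(d)] For all $X,X'$ the object $I=X\times_{X\amalg X'}X'$ is initial.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (a) implies (c) by definition and (b) by Theorem~\ref{the:main}. Each of (b) and (c) provides an object over $W=X\amalg X'$ that pulls back to $\id_X$ over $X$ and to $0\to X'$ over $X'$. Pulling back further to $I$ gives $I\simeq0$, which is (d).

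Assume (d), and let $f\colon Y\to X$ and $f'\colon Y'\to X'$ be given. The objects $Y\times_WX'$ and $Y'\times_WX$ map to $I$, and so are initial. By universality
$$(Y\amalg Y')\times_WX\simeq Y\times_WX\simeq Y\times_W(X\amalg X')\simeq Y.$$
The canonical map $Y\to(Y\amalg Y')\times_WX$ is a section of this equivalence, so it is itself an equivalence. Hence $f$, and likewise $f'$, is a pullback of $f\amalg f'$. A $\cP$-closed universe classifying the coproduct of finitely many morphisms therefore classifies each of them, which gives (a).
\end{proof}

\begin{remark}
In the setting of Proposition~\ref{prop:sharp}, condition (c) holds if $\cP$ includes Cartesian closure, since $[0,0]_1\simeq1$. Condition (d) holds if $\E$ has a subobject classifier, by the theorem of Frey and Rasekh that coproducts are then disjoint \cite{freyrasekh}. So in both cases the first correction changes nothing.
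\end{remark}

\medskip

{\bf Spaces Below $\beth_\omega$:} A single example accounts for the other two corrections.

\begin{example}
For an infinite cardinal $\nu$, say that a space has {\it size at most $\nu$} if it is equivalent to a Kan complex with at most $\nu$ simplices. Such spaces are closed under finite limits and colimits. They include the total space of any map whose base and fibers have size at most $\nu$, and mapping spaces between them have size at most $2^\nu$. Let $\E\subseteq\s$ consist of the spaces of size at most $\beth_n$ for some $n<\omega$. By these bounds $\E$ has finite limits and colimits and is locally Cartesian closed, all computed as in $\s$.

The core of the $\infty$-category of spaces of size at most $\beth_n$ has size at most $\beth_{n+1}$, so it lies in $\E$. It is a universe for the morphisms whose fibers have size at most $\beth_n$. Hence $\E$ satisfies condition $(1)$ of Theorem~\ref{the:main}.

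However, no morphism of $\E$ has fibers of cardinality $\beth_n$ for every $n$. This has two consequences.
\begin{itemize}
\item No Cartesian closed universe classifies $\bN\to1$. Otherwise its universal morphism would have among its fibers all the sets $A_0=\bN$ and $A_{n+1}=A_n^{A_n}$, and $A_n$ has cardinality $\beth_n$. So Cartesian closure cannot be required in $(2)$ alone.
\item The coproduct $\bN=\coprod_n1$ exists in $\E$ but does not satisfy descent, since the family $(A_n)_n$ is not in the image of $\sO(\bN)\to\prod_n\sO(1)$. So neither $(1)$ nor $(3)$ implies descent for all colimits that exist.
\end{itemize}
\end{example}

\end{document}
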